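\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\TT}{\mathbf T}
\newcommand{\Ld}{\mathrm L}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
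\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}

\title[A short proof of a period divisibility]{A short proof of the period
divisibility for the stable base change from unitary groups in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a self-dual cohomological cuspidal representation of the
quasi-split unitary group in three variables attached to a real quadratic field
$E$. Ricoul showed that the product of the two periods of $\pi$ and of a ratio
of congruence numbers divides, $p$-adically, a middle-degree period of the base
change of $\pi$ to $\GL_3(E)$. We give a shorter proof. It replaces three
$L$-value theorems by one identity between cohomological pairings, in which the
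local integrals at infinity and at the level cancel without being evaluated.
Several hypotheses on $p$ turn out to be unnecessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When an automorphic representation is transferred from one group to another, its
integrally normalized periods are expected to be related to those of the
transfer. For the quadratic base change of modular forms, this was studied by
Hida \cite{Hi99} and Tilouine--Urban \cite{TU22}. Ricoul \cite{Ri26a,Ri26b}
recently obtained the first results for $\GL_3$. Our purpose is to simplify the
proof of the main theorem of \cite{Ri26a}.

\subsection{The period relation for the stable base change}
Let $E$ be a real quadratic field of discriminant $D$, with conjugation
$\sigma:x\mapsto\bar x$. Let $U$ be the unitary group over $\Q$ of the Hermitian
matrix $J=\mathrm{antidiag}(1,-1,1)$. Throughout, $\pi$ is a cuspidal
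automorphic representation of $U(\A)$ which is self-dual, non-endoscopic,
globally generic, cohomological of weight $\mu$, and spherical at every prime
that does not split in $E$. Its stable base change $\Pi$ is a cuspidal
representation of $\GL_3(\A_E)$ with $\Pi\simeq\Pi^\sigma\simeq\Pi^\vee$.

Let $\cO$ be the ring of integers of a large $p$-adic field. Comparing Whittaker
models with integral cohomology gives periods $\Omega_2(\pi)$, $\Omega_3(\pi)$
and $\Omega_5(\Pi,\sigma,\pm)$ in $\C^\times/\cO^\times$. Let $\TT$ and $H^3$ be
the Hecke algebra and the degree $3$ inner cohomology of $U$, localized at
$\pi$. Let $M$ be the degree $5$ cuspidal cohomology of $\GL_3(E)$, localized at
$\Pi$, and let $M^*_\TT$ be the largest submodule of its dual on which the Hecke
action factors through $\TT$. These modules have congruence numbers
$\eta_\pi=\eta_\pi(\TT)$, $\eta_\pi(H^3)$ and $\eta_\pi(M^*_\TT)[+]$, where the
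sign refers to $\sigma$. All definitions are recalled in
Section~\ref{sec:periods}. Put
\[
\nu_\pi=\eta_\pi\cdot\eta_\pi(M^*_\TT)[+]^{-1}.
\]
Ricoul conjectures that $\nu_\pi\Omega_2(\pi)\Omega_3(\pi)$ and
$\Omega_5(\Pi,\sigma,-)$ agree up to a unit, and proves one divisibility.

\subsection{Main result}
We call $\mu$ \emph{$p$-small} if the invariant pairing on the coefficient
lattice of weight $\mu$ is perfect over $\cO$ (see \S\ref{ss:comments}).

\begin{mainthm}[Theorem \ref{thm:main}]\label{thmA}
Suppose that $p\nmid 6D$, that $\mu$ is $p$-small, and that the residual Galois
representation of $\Pi$ is absolutely irreducible. Then $\nu_\pi\in\cO$ and
\[
\eta_\pi(H^3)\cdot\Omega_2(\pi)\cdot\Omega_3(\pi)\ \mid\
\eta_\pi(M^*_\TT)[+]\cdot\Omega_5(\Pi,\sigma,-).
\]
In particular, if $H^3$ is free of rank one over $\TT$, then
\[
\nu_\pi\cdot\Omega_2(\pi)\cdot\Omega_3(\pi)\ \mid\ \Omega_5(\Pi,\sigma,-).
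\]
\end{mainthm}

The last assertion is \cite[Theorem A]{Ri26a}. There it is also assumed that $p$
divides neither the level nor a ray class number of $E$, and that the boundary
cohomology of $U$ has no $p$-torsion. We do not need these assumptions.

\subsection{An identity between three pairings}
The proof in \cite{Ri26a} combines three theorems, one for each $L$-value in
\begin{equation}\label{eq:L}
L(1,\Pi,\Ad)=L(1,\pi,\Ad\otimes\chi)\,L(1,\pi,\Ad),
\end{equation}
where $\chi$ is the character of $E/\Q$. Each of them requires the exact value
of local integrals at infinity and at the primes where $\pi$ ramifies. At the
end, the $L$-values are eliminated.

We eliminate them at the start. Let $\delta_2,\delta_3$ and $\delta^\pm$ be the
Whittaker-normalized cohomology classes of $\pi$ and $\Pi$. Let $[\ ,\ ]_U$ and
$[\ ,\ ]_E$ be the Poincar\'e pairings, and let $\Ld$ be integration over the
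$5$-dimensional cycle attached to $\GL_3(\Q)\subset\GL_3(E)$.

\begin{mainthm}[Theorem \ref{thm:identity}]\label{thmB}
If $p\nmid 6D$, there is $r\in\cO$ such that
$[\delta^+,\delta^-]_E=r\cdot\Ld(\delta^+)\cdot[\delta_2,\delta_3]_U$.
\end{mainthm}

The reason is that the difficult places all split in $E$. At a split place one
and the same local integral occurs twice on the left, and once in each factor on
the right. Its value is irrelevant, and we need not even prove that it is
non-zero. Only the primes dividing $D$ call for a computation. Theorem~\ref{thmA}
follows in a few lines, by projecting $\Ld$ to the $\Pi$-component and applying
Poincar\'e duality.

We thus dispense with the archimedean computations of \cite{Che22}, explicit
formulas for ramified newvectors, imprimitive $L$-functions, relative congruence
modules, Galois representations over Hecke algebras, and the adjoint $L$-value
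formula that \cite{Ri26a} takes from \cite{Ri26b}. No result of
\cite{Ri26a,Ri26b} is used. The general theorems on which we rely also underlie
those papers: Rogawski's classification, the factorization formulas of
Jacquet--Shalika, Flicker and Lapid--Mao, and the vanishing of non-Eisenstein
boundary cohomology for $\GL_n$.

\subsection{Comments}\label{ss:comments}
The middle-degree periods and the use of $\Ld$ in this setting are due to
Ricoul. The idea of exploiting an integral linear form supported on base changes
comes from \cite{Hi99,TU22}, and the link between cup products and congruence
numbers comes from \cite{Hi81}. For CM fields, and up to rational factors,
Petersson products are compared with Flicker--Rallis periods in \cite{GHL16}.
The analytic content of Theorem~\ref{thmB} is of the kind suggested by the
relative trace formula for $U$, see \cite{GJR01}.

On two points we read the statement of \cite[Theorem A]{Ri26a} in the way its
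proof requires.

(1) The denominator of $\nu_\pi$ arises in \cite[\S4.8]{Ri26a} as the factor
$\eta_\pi(M^*_\TT)[+]$ of a congruence number of $M^*$. It is afterwards printed
without the star. We keep the star. Poincar\'e duality does identify $M^*_\TT$
with the analogous submodule $M_\TT$ of $M$, but $\sigma$ reverses the
orientation, so that $\eta_\pi(M^*_\TT)[+]=\eta_\pi(M_\TT)[-]$. Neither proof
gives information about the other eigenspace.

(2) Write $\mu=(m,0,-m)$. In \cite[\S2.2.3]{Ri26a}, $p$-smallness is phrased as
the inequality $p>m$, which is imposed in order to make the pairing perfect. We
check in \S\ref{ss:small} that it does so except when $m+2\le p\le 2m+1$. In that
range perfectness fails, and the argument of \cite{Ri26a} does not apply. There
we obtain Theorem~\ref{thmA} for a slightly larger lattice, and for the original
lattice only up to a factor $p^2$.

\subsection{Outline}
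Section~\ref{sec:periods} contains the definitions. Theorem~\ref{thmB} is proved
in Section~\ref{sec:identity}, and Theorem~\ref{thmA} in
Section~\ref{sec:divisibility}.

\subsection{Notation}
Fix a prime $p\nmid 6D$, an embedding $E\subset\R$ and an isomorphism
$\overline\Q_p\simeq\C$. The field $\cK=\mathrm{Frac}(\cO)$ is large enough to
contain the relevant Hecke eigenvalues and $\sqrt q$ for each prime $q\mid D$.
For complex numbers, $z\mid z'$ means $z'\in\cO z$, and $z\sim z'$ means
$z'\in\cO^\times z$. Thus $2\sim3\sim\sqrt q\sim1$ for $q\mid D$. Ideals of $\cO$
are identified with generators.

The letter $H$ stands for one of the three $\Q$-groups $G=\GL_3$,
$G_E=\mathrm{Res}_{E/\Q}\GL_3$ and $U$. Objects attached to them carry the
indices $\Q$, $E$ and $U$. We write $Z_H$ for the centre, $N_H$ for the upper
unipotent subgroup, $\bar H=H/Z_H$ and $[\bar H]=\bar H(\Q)\bs\bar H(\A)$. The
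map $H\to\bar H$ is onto on rational, local and adelic points; for $U$, the
obstruction in $H^1(Z_U)$ is killed by both $2$ and $3$. We embed $\GL_2$ in the
upper left corner of $\GL_3$, write $N_2$ for its upper unipotent subgroup, and
put
\[
\epsilon=\diag(1,-1,1),\qquad t_E=\diag(1/D,\,1/\sqrt D,\,1).
\]
At a place $v$ that splits in $E$, in particular at $v=\infty$, we identify
$U(\Q_v)=\GL_3(\Q_v)$ and $G_E(\Q_v)=\GL_3(\Q_v)^2$. As $\pi$ is self-dual, we
then have $\Pi_v=\pi_v\otimes\pi_v$.

\section{Cohomology, congruence numbers and automorphic periods}\label{sec:periods}

This section sets up the objects that appear in Theorem~\ref{thmA}, following
\cite{Ri26a}.

\subsection{Adelic varieties and pairings}\label{ss:varieties}
Let $\n=\prod q^{c_q}$ be the product of the conductors of the $\pi_q$ over the
split primes. Let $K_\Q\subset\GL_3(\widehat\Z)$ and
$K_E\subset\GL_3(\widehat\cO_E)$ consist of the matrices with last row congruent
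to $(0,0,1)$ modulo $\n$. Let $K_U=\prod K_{U,q}$, where $K_{U,q}=K_{\Q,q}$ if
$q$ splits, and otherwise $K_{U,q}$ is the special maximal compact subgroup
$U(\Q_q)\cap\GL_3(\cO_E\otimes\Z_q)$. ``Spherical'' refers to these groups. Let
$\bar K_H$ be the image of $K_H$ in $\bar H(\A_f)$. Let $K_{H,\infty}$ be
$K_3=\R_{>0}\mathrm{SO}(3)$, or $K_3^2$ if $H=G_E$, and put
\[
Y_H=H(\Q)\bs H(\A)/K_HK_{H,\infty}.
\]
The components of $Y_H$ are quotients of the $5$-dimensional space
$X=\PGL_3(\R)/\mathrm{SO}(3)$, or of $X^2$. Since $\PGL_3(\R)$ is connected, an
orientation of $X$ orients all three orbifolds $Y_H$.

Their isotropy groups are finite subgroups of $\PGL_3(E)$, and have order prime
to $p$. Indeed, if $g\in\GL_3(E)$ had order $p$ modulo scalars, then
$g^3/\det g$ would have order $p$, whereas $[E(\zeta_p):E]=p-1>3$. Hence
Poincar\'e duality holds on $Y_H$ with coefficients in $\cO$-lattices.

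Let $V$ be a $\GL_3(\cO)$-stable lattice in the irreducible representation of
highest weight $\mu=(m,0,-m)$, with a non-degenerate invariant symmetric form
$V\times V\to\cO$. The lattice used in \cite{Ri26a} is recalled in
\S\ref{ss:small}. We use the coefficients $V$ on $Y_U$ and $V\otimes V$ on $Y_E$,
and take cohomology modulo torsion. Cup product gives pairings on inner
cohomology,
\[
[\ ,\ ]_U:H^2_!(Y_U,V)\times H^3_!(Y_U,V)\to\cO,\qquad
[\ ,\ ]_E:H^5_!(Y_E,V\otimes V)\times H^5_!(Y_E,V\otimes V)\to\cO.
\]
The second is alternating, since $5$ is odd. Under either pairing, the Hecke
eigenspace of a representation is orthogonal to all eigenspaces except that of
its contragredient. Pulling back along the proper map $Y_\Q\to Y_E$, applying
$V\otimes V\to\cO$ and integrating gives
\[
\Ld:H^5_c(Y_E,V\otimes V)\to\cO .
\]
The involution $\sigma$ acts on $Y_E$ and exchanges the two factors $V$. It fixes
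the image of $Y_\Q$ pointwise, so $\Ld\circ\sigma=\Ld$.

Cuspidal cohomology is viewed inside $H_c^\bullet$ by means of rapidly decreasing
differential forms \cite{Bo81}, and takes its integral structure from there. On
cuspidal classes, the two pairings and $\Ld$ are given by integrating these
forms.

\subsection{Hecke modules and congruence numbers}\label{ss:hecke}
We use the following results of Rogawski
\cite[Theorems 13.3.1, 13.3.3 and 13.3.5]{Ro90}.

\begin{itemize}
\item[(R)] Base change is a bijection from the non-endoscopic cuspidal packets of
$U$ onto the cuspidal representations $\Sigma$ of $\GL_3(\A_E)$ such that
$\Sigma^\sigma\simeq\Sigma^\vee$ and the central character $\omega_\Sigma$ is
trivial on $\A^\times$. It is compatible with local base change at every place.
Each member of such a packet is cuspidal and has multiplicity one. A discrete
representation that lies in the packet at almost all places belongs to it.
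\end{itemize}

Let $q$ be a non-split prime, $w$ the place above it, $\varpi$ a uniformizer of
$E_w$ and $\val$ its valuation. We write $I(\alpha)$ for the principal series of
$U(\Q_q)$ obtained by normalized induction from
$\diag(a,b,\bar a^{-1})\mapsto\alpha^{\val(a)}$. Its base change has Satake
parameter $\diag(\alpha,1,\alpha^{-1})$. Every irreducible spherical
representation is a constituent of some $I(\alpha)$.

Let $\cH$ and $\cH_U$ be the spherical Hecke algebras of $G_E$ and $U$ over
$\cO$, away from $p\n D$. Base change of Satake parameters defines a
homomorphism $\cH\to\cH_U$, which is onto. This is clear at split primes. At an
inert prime, the Satake transform identifies the target with
$\cO[\alpha+\alpha^{-1}]$, and the double coset of $\diag(q,1,1)$ is sent to
$q^2(\alpha+1+\alpha^{-1})$.

Thus $\cH$ acts on the inner cohomology of both $Y_E$ and $Y_U$, semisimply over
$\cK$. Let $\lambda:\cH\to\cO$ be the common eigensystem of $\Pi$ and $\pi$, and
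let $\m$ be the maximal ideal containing its kernel. Put
\[
M=H^5_{\mathrm{cusp}}(Y_E,V\otimes V)_\m,\qquad H^i=H^i_!(Y_U,V)_\m .
\]
Let $\TT$ be the image of $\cH$ in $\mathrm{End}(\bigoplus_iH^i)$. Let
$M^*_\TT$ be the submodule of $M^*=\Hom(M,\cO)$ killed by $\ker(\cH\to\TT)$. It
is stable under $\sigma$, because conjugating a base change amounts to dualizing
on $U$, and duality preserves the weight, the conductors and $\m$. In
\cite{Ri26a} the Hecke algebra of $G_E$ also contains the operators above $D$; by
Chebotarev's theorem and strong multiplicity one, this changes neither $M$ nor
$M^*_\TT$.

For any of these modules $P$, let $e$ be the Hecke-equivariant projector of
$P\otimes\cK$ onto the $\lambda$-eigenspace, and put $P[\lambda]=P\cap eP$. The
\emph{congruence module} is
\[
C(P)=eP/P[\lambda],
\]
and $\eta_\pi(P)$ is its Fitting ideal. This is the definition of \cite{Ri26a},
since $eP=\Hom(P^*[\lambda],\cO)$. On $M$ and $M^*$ the projector $e$ commutes
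with $\sigma$, and $\eta_\pi(P)[\pm]$ denotes the Fitting ideal of the eigenspace
$C(P)[\pm]$.

\subsection{Essential vectors and periods}\label{ss:periods}
Let $\psi$ be the standard character of $\A/\Q$, and let $\psi_E=\psi\circ\Tr$.
We use the generic characters $\psi_E(n_{12}+n_{23})$ of $N_E$ and
$\psi(n_{12}+n_{23})$ of $N_U$; note that $n_{23}=\bar n_{12}$ on $N_U$. Let
$\cW_v$ be the Whittaker model of $\pi_v$. At a split place it is the usual model
on $\GL_3(\Q_v)$, and the model of $\Pi_v$ is $\cW_v\otimes\cW_v$.

The $K_{U,q}$-fixed vectors of $\cW_q$ form a line, as do the $K_{E,q}$-fixed
vectors in the model of $\Pi_q$ (see \cite{JPSS81} for $q\mid\n$). We choose
generators $W_q$ and $W_q^E$ by requiring
\[
W_q(1)=W^E_q(1)=1\quad(q\nmid D),\qquad W_q(t_q)=W_q^E(t_E)=1\quad(q\mid D).
\]
Here $t_q\in U(\Q_q)$ is \emph{any} diagonal element at which the spherical
function does not vanish. This covers the normalization by the value at $1$ used
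in \cite{Ri26a}. It does so even if the character of $N_U$ is replaced by
$\psi_E(an_{12})$, with $a\in E^\times$ a unit outside $D$, since this only
translates Whittaker functions by $\diag(a,1,\bar a^{-1})$. Note that
\begin{equation}\label{eq:tensor}
W_q^E=W_q\otimes W_q\qquad\text{if $q$ splits.}
\end{equation}

Let $\mathfrak p$ be the tangent space of $X$ at the origin. The
$(\mathfrak{gl}_3,K_3)$-cohomology of $\cW_\infty\otimes V_\C$ in degree $i$ is
$(\wedge^i\mathfrak p^*\otimes\cW_\infty\otimes V_\C)^{K_3}$. It is a line for
$i=2,3$ and vanishes otherwise \cite[Lemme 3.14]{Cl90}. Fix generators $c_2$ and
$c_3$. Those of \cite{Che22} are used in \cite{Ri26a}, but any will do. Define
cuspidal classes on $Y_U$ and $Y_E$ by
\[
\delta_i=c_i\otimes\bigotimes_qW_q,\qquad
\delta_{ij}=c_i\otimes c_j\otimes\bigotimes_qW^E_q .
\]
The involution $\sigma$ preserves the character of $N_E$ and each $W^E_q$, and it
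exchanges the two real places. Hence $\sigma\delta_{23}=\delta_{32}$. Put
$\delta^\pm=\delta_{23}\pm\delta_{32}$.

By (R), and because a local packet has at most one spherical member,
$H^i[\lambda]$ has rank one for $i=2,3$. Let $\xi_i$ be a generator. By strong
multiplicity one, $\delta^+$ and $\delta^-$ form a basis of
$M[\lambda]\otimes\C$. As $p$ is odd, $M[\lambda]=\cO\xi^+\oplus\cO\xi^-$ with
$\sigma\xi^\pm=\pm\xi^\pm$. The periods are defined by
\begin{equation}\label{eq:periods}
\delta_i=\Omega_i(\pi)\,\xi_i,\qquad\delta^\pm=\Omega_5(\Pi,\sigma,\pm)\,\xi^\pm .
\end{equation}

\section{An identity between three pairings}\label{sec:identity}

In this section we prove Theorem~\ref{thmB}. We state three known factorization
formulas with a common choice of measures, compare them place by place, and then
pass to cohomology.

\subsection{Measures}
Give $\Q_v$ and $E_w$ the measures that are self-dual for $\psi$ and $\psi_E$.
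Over these fields, give $\GL_2$, $\PGL_3$ and their upper unipotent subgroups the
measures defined by generators over $\Z$ of the invariant top forms, with no
convergence factors. Over $E$, the groups $\bar U$ and $N_U$ become $\PGL_3$ and
its unipotent subgroup, and we use the same forms for them. These forms are
rational up to a power of $\sqrt D$, and we set $|\sqrt D|_v=|D|_v^{1/2}$.

With these choices the global measures are the Tamagawa measures, and the
identifications at split places preserve measures. For $q\nmid\n D$, the volumes
of $\bar K_{\Q,q}$, $\bar K_{E,q}$ and $\bar K_{U,q}$ are the inverses of
\[
\zeta_q(2)\zeta_q(3),\qquad\prod_{w\mid q}\zeta_w(2)\zeta_w(3),\qquad
\zeta_q(2)L_q(3,\chi).
\]
For $q\mid D$, the volume of an open pro-$q$ subgroup is a power of $\sqrt q$.
The reductive quotient attached to $K_{U,q}$ is of type $A_1$, with at most two
components \cite[\S3.11]{Ti79}. Therefore
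\begin{equation}\label{eq:vol}
\vol\bar K_{\Q,q}\sim\vol\bar K_{E,q}\sim(1-q^{-2})(1-q^{-3}),\qquad
\vol\bar K_{U,q}\sim1-q^{-2}\qquad(q\mid D).
\end{equation}

\subsection{Three factorization formulas}
For Whittaker functions of a self-dual generic unitary representation of
$\GL_3(F)$, where $F$ is a local field, put
\[
b(W,W')=\int_{N_2(F)\bs\GL_2(F)}W(h)W'(\epsilon h)\,dh .
\]
This is a convergent, symmetric and invariant bilinear form. We index it by the
place. For $W$ in the Whittaker model of $\Pi_v$, put
\[
\beta_v(W)=\int_{N_2(\Q_v)\bs\GL_2(\Q_v)}W(t_Eh)\,dh .
\]
Here $g\mapsto W(t_Eg)$ is a Whittaker function for the character
$\psi_E(x/\sqrt D)$, which is trivial on $\A$ and has conductor $\cO_{E_w}$ at
every finite place $w$. Finally, let $b^U_v$ be the invariant bilinear form on
$\cW_v$ normalized by
\begin{equation}\label{eq:bU}
\int^{st}_{N_U(\Q_v)}b^U_v(n\cdot W,W')\,\psi(n)^{-1}\,dn=W(1)W'(\epsilon).
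\end{equation}
The integral is the regularized one of \cite[\S2]{LM15}. At a finite place it is
the integral over any sufficiently large compact open subgroup.

Let $S$ consist of $\infty$ and the primes dividing $\n D$. Let
$\Phi,\Phi'\in\Pi$ and $\varphi,\varphi'\in\pi$ have factorizable Whittaker
functions, with components $W^E_q$ and $W_q$ outside $S$. Then
\begin{align}
\int_{[\bar G_E]}\Phi\Phi'&=3\vol(\bar K_E^S)\,L^S(1,\Pi,\Ad)
\prod_{v\in S}\prod_{w\mid v}b_w(W_{\Phi,w},W_{\Phi',w}),\label{eq:RS}\\
\int_{[\bar G]}\Phi&=3\vol(\bar K_\Q^S)\,L^S(1,\pi,\Ad\otimes\chi)
\prod_{v\in S}\beta_v(W_{\Phi,v}),\label{eq:Fl}\\
\int_{[\bar U]}\varphi\varphi'&=\vol(\bar K_U^S)\,L^S(1,\pi,\Ad)
\prod_{v\in S}b^U_v(W_{\varphi,v},W_{\varphi',v}).\label{eq:LM}
\end{align}
Here $\Ad$ is the representation on $\mathfrak{sl}_3$. The two partial Asai
$L$-functions of $\Pi$ are $\zeta^S(s)L^S(s,\pi,\Ad\otimes\chi)$ and
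$L^S(s,\chi)L^S(s,\pi,\Ad)$, and \eqref{eq:L} holds for partial $L$-functions.

Formulas \eqref{eq:RS} and \eqref{eq:Fl} are due to Jacquet--Shalika \cite{JS81}
and Flicker \cite{Fl88}; for the constants, see
\cite[Propositions 3.1 and 3.2]{Zh14}. Formula \eqref{eq:LM} is the Lapid--Mao
formula, proved in \cite{BPC25} for tempered representations and in
\cite[Theorem 1.2]{Mo24} in general. The tempered case is enough here, by
\cite[Theorem 1.2]{Ca12} applied to a quadratic CM base change of $\Pi$.

\subsection{Split places}
Let $v$ be a split place, possibly infinite. For $W,W'\in\cW_v$ we have
\begin{equation}\label{eq:split}
b^U_v(W,W')=b_v(W,W'),\qquad\beta_v(W\otimes W')=d_v\,b_v(W,W'),
\end{equation}
where $d_v$ is a power of $|D|_v^{1/2}$, so that $d_v\sim1$. The first equality
says that $b_v$ satisfies \eqref{eq:bU}, which is \cite[Lemma 4.4]{LM15}. For the
second, the two components of $t_E$ are $t$ and $\epsilon t$, where
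$t=\diag(s^{-2},s^{-1},1)$ and $s^2=D$. It suffices to substitute
$h\mapsto t^{-1}h$.

\subsection{Places dividing $D$}
Let $q\mid D$, and let $\pi_q$ be the spherical constituent of $I(\alpha)$. The
Satake parameter of $\Pi_w$ is $A=\diag(\alpha,1,\alpha^{-1})$, and
$|\alpha|^{\pm1}<q^{1/2}$ by \cite{JS81}. The number $q\Tr A$ is an eigenvalue of
a Hecke operator on integral cohomology, so $\alpha+\alpha^{-1}\in\cO$. Put
\[
x_q=(1-q^{-1})\det(1-q^{-1}\mathrm{Sym}^2A)^{-1},\qquad
y_q=\det(1-q^{-1}{\wedge^2}A)^{-1}.
\]

\begin{lemma}\label{lem:ramified}
There is $r_q\in\Z[\alpha+\alpha^{-1}]\subset\cO$ such that
\[
\frac{b_w(W_q^E,W_q^E)}{\vol\bar K_{E,q}}\sim x_qy_q,\qquad
\frac{\beta_q(W_q^E)}{\vol\bar K_{\Q,q}}\sim x_q,\qquad
r_q\,\frac{b^U_q(W_q,W_q)}{\vol\bar K_{U,q}}\sim y_q .
\]
\end{lemma}

\begin{proof}
Let $a=(a_1,a_2,0)$. By Shintani's formula \cite{Sh76}, $W_q^E(t_E\varpi^a)$
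equals $q^{-a_1}s_a(A)$ if $a_1\ge a_2\ge0$ and vanishes otherwise, where $s_a$
is the Schur polynomial. Since $\val(q)=2$, the Iwasawa decomposition of $\GL_2$
gives
\begin{align*}
b_w(W_q^E,W_q^E)&\sim(1-q^{-1})(1-q^{-2})\sum_as_a(A)^2q^{-|a|},\\
\beta_q(W^E_q)&\sim(1-q^{-1})(1-q^{-2})\sum_as_{2a}(A)q^{-|a|}.
\end{align*}
Taken over all partitions with at most three parts, the two sums are
$\det(1-q^{-1}A\otimes A)^{-1}$ and $\det(1-q^{-1}\mathrm{Sym}^2A)^{-1}$, by the
identities of Cauchy and Littlewood \cite[I.4 and I.5]{Ma95}. As $\det A=1$,
restricting to $a_3=0$ multiplies each by $1-q^{-3}$. The first two relations now
follow from \eqref{eq:vol}.

For the third, describe $n\in N=N_U(\Q_q)$ by $x=n_{12}$ and $y=n_{13}$, subject
to $y+\bar y=x\bar x$. Then $2\val(x)\ge\val(y)$. So the sets
$N(j)=\{\val(y)\ge-j\}$ are compact open subgroups, and $N(0)=N\cap K_{U,q}$. If
$\Tr(\varpi^{-j}\cO_{E_w})=q^k\Z_q$, then $N(j)$ and $\varpi^{-j}\cO_{E_w}$ are
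extensions of $\varpi^k\cO_{E_w}$ and $q^k\Z_q$, respectively, by the same group
of elements of trace zero. Comparing indices gives $[N(j+1):N(j)]=q$, also when
$q=2$. Since $\vol N(0)\sim1$, we may compute as if $\vol N(j)=q^j$.

Let $f_\alpha\in I(\alpha)$ be the spherical vector with $f_\alpha(1)=1$. The
last row of $Jn$ is $(1,x,y)$, so $f_\alpha(Jn)=(\alpha/q)^{j(n)}$, where
$j(n)=\max(0,-\val(y))$. For $|u|<1$ we have
\begin{equation}\label{eq:steps}
u^{j(n)}=(1-u)\sum_{j\ge0}u^j\,\mathbf 1_{N(j)}(n).
\end{equation}
The invariant pairing between $I(\alpha)$ and $I(\alpha^{-1})$ is
$\langle f,f'\rangle=\int_Nf(Jn)f'(Jn)\,dn$. Taking $u=q^{-2}$ in
\eqref{eq:steps} gives $\langle f_\alpha,f_{\alpha^{-1}}\rangle=1+q^{-1}$.

The character $\psi'(n)=\psi(t_qnt_q^{-1})$ is trivial on $N(0)$, because
$W_q(t_q)\ne0$. Let $l\ge0$ be maximal such that it is trivial on $N(l)$. By
\eqref{eq:steps}, the Jacquet integral of $f_\alpha$ is
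\[
\mathcal J(\alpha)=\int_N^{st}f_\alpha(Jn)\,\psi'(n)^{\mp1}\,dn
=(1-\alpha/q)(1+\alpha+\dots+\alpha^l).
\]
Now apply \eqref{eq:bU} to $W=W'=t_q\cdot W_q$. The right side is $1$, since
$\epsilon$ lies in $K_{U,q}$ and commutes with $t_q$. On the left, conjugate $n$
by $t_q$, which changes the measure by a power of $q$. The representations
$\pi_q$ and $I(\alpha)$ have the same zonal spherical function, so
\[
1\sim b_q^U(W_q,W_q)\int_N^{st}
\frac{\langle n\cdot f_\alpha,f_{\alpha^{-1}}\rangle}
{\langle f_\alpha,f_{\alpha^{-1}}\rangle}\,\psi'(n)^{-1}\,dn
=b_q^U(W_q,W_q)\,\frac{\mathcal J(\alpha)\mathcal J(\alpha^{-1})}{1+q^{-1}} .
\]
In the last step we used that the stable integral of a matrix coefficient of a
principal series is the product of the two Jacquet integrals
\cite[Proposition 2.8]{LM15}. Put
\[
r_q=(1+\alpha+\dots+\alpha^l)(1+\alpha^{-1}+\dots+\alpha^{-l}).
\]
The eigenvalues of $\wedge^2A$ are $\alpha,1,\alpha^{-1}$, so we have shown that
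$r_q\,b^U_q(W_q,W_q)\sim(1-q^{-2})y_q$. We conclude by \eqref{eq:vol}.
\end{proof}

\begin{remark}
At this point \cite{Ri26a} quotes a computation of Chen \cite{Che25}, in a form
with no factor $r_q$. With the subgroup $K_{U,q}$ used here one has $l\ge1$ for
odd $q$, so we do not assert that $r_q$ is a unit. Only its integrality matters
for Theorem~\ref{thmA}.
\end{remark}

\subsection{Comparison of the three formulas}
For $W_1,W_2\in\cW_\infty$, let $\varphi(W_1)\in\pi$ and $\Phi(W_1,W_2)\in\Pi$ be
the forms with Whittaker functions $W_1\otimes\bigotimes_qW_q$ and
$W_1\otimes W_2\otimes\bigotimes_qW^E_q$. (In this subsection the indices $1,2$
are labels, not places.)

\begin{prop}\label{prop:constants}
There are constants $C_E,C_\Q,C_U$ with $C_E\in\cO\cdot C_\Q C_U$ such that, for
all archimedean vectors,
\begin{align*}
\vol(\bar K_E)^{-1}\int_{[\bar G_E]}\Phi(W_1,W_2)\,\Phi(W_1',W_2')
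&=C_E\,b_\infty(W_1,W_1')\,b_\infty(W_2,W_2'),\\
\vol(\bar K_\Q)^{-1}\int_{[\bar G]}\Phi(W_1,W_2)&=C_\Q\,b_\infty(W_1,W_2),\\
\vol(\bar K_U)^{-1}\int_{[\bar U]}\varphi(W_1)\,\varphi(W_2)&=C_U\,b_\infty(W_1,W_2).
\end{align*}
\end{prop}

\begin{proof}
Put $B=\prod_{q\mid\n}b_q(W_q,W_q)/\vol\bar K_{\Q,q}$. Every $q\mid\n$ splits, so
$\bar K_{U,q}=\bar K_{\Q,q}$ and $\bar K_{E,q}=\bar K_{\Q,q}\times\bar K_{\Q,q}$.
Insert \eqref{eq:tensor}, \eqref{eq:split} and Lemma~\ref{lem:ramified} into
\eqref{eq:RS}--\eqref{eq:LM}. We obtain the three formulas, with
\begin{align*}
C_E&\sim L^S(1,\Pi,\Ad)\,B^2\prod_{q\mid D}x_qy_q,\\
C_\Q&\sim L^S(1,\pi,\Ad\otimes\chi)\,B\prod_{q\mid D}x_q,\\
C_U\prod_{q\mid D}r_q&\sim L^S(1,\pi,\Ad)\,B\prod_{q\mid D}y_q .
\end{align*}
By \eqref{eq:L}, $C_E\sim C_\Q C_U\prod_{q\mid D}r_q$.
\end{proof}

\subsection{A cohomological interpretation}

\begin{theorem}\label{thm:identity}
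There is $r\in\cO$ such that
$[\delta^+,\delta^-]_E=r\cdot\Ld(\delta^+)\cdot[\delta_2,\delta_3]_U$.
\end{theorem}

\begin{proof}
Let $h_H$ be the order of the finite group
\[
\mathrm{Cl}_H=Z_H(\Q)\bs Z_H(\A)/(Z_H(\A)\cap K_HK_{H,\infty}).
\]
The rules $(a,u)\mapsto au$ and $z\mapsto(z\bar z,z/\bar z)$ define maps between
$\mathrm{Cl}_\Q\times\mathrm{Cl}_U$ and $\mathrm{Cl}_E$, and both composites are
squaring. The odd parts of these groups are therefore isomorphic, and
$h_E\sim h_\Q h_U$.

Let $dx$ be the volume form on $X$, or on $X^2$, obtained by pushing forward the
Haar measure of $\bar H(\R)$. The group $\bar H(\Q)$ acts faithfully on this
space, so the map from $Y_H$ to $[\bar H]/\bar K_HK_{H,\infty}$ has generic
degree $h_H$. For an integrable function $F$ on $Y_H$ that is invariant under
$Z_H(\A)$, it follows that
\begin{equation}\label{eq:integration}
\int_{Y_H}F\,dx=h_H\vol(\bar K_H)^{-1}\int_{[\bar H]}F .
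\end{equation}
The three integrands in Proposition~\ref{prop:constants} are invariant under the
centre, since $\omega_\pi^2=1$, $\omega_\Pi^2=1$ and
$\omega_\Pi|_{\A^\times}=1$.

Write $c_2=\sum_i\omega_i\otimes W^{(i)}\otimes v_i$ and
$c_3=\sum_j\omega'_j\otimes W'^{(j)}\otimes v'_j$, and define $B_\infty\in\C$ by
\[
\sum_{i,j}b_\infty(W^{(i)},W'^{(j)})\,\langle v_i,v_j'\rangle\,
\omega_i\wedge\omega_j'=B_\infty\,dx .
\]
Exchanging $c_2$ and $c_3$ does not change $B_\infty$. Restriction from $X^2$ to
the diagonal sends $\omega_i\otimes\omega_j'$ to $\omega_i\wedge\omega_j'$.
Expanding the classes and applying \eqref{eq:integration} and
Proposition~\ref{prop:constants}, we get
\[
[\delta_{23},\delta_{32}]_E=\pm h_EC_EB_\infty^2,\qquad
\Ld(\delta_{23})=h_\Q C_\Q B_\infty,\qquad
[\delta_2,\delta_3]_U=h_UC_UB_\infty .
\]
So the first number is an $\cO$-multiple of the product of the other two.
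Finally, $[\delta^+,\delta^-]_E=-2[\delta_{23},\delta_{32}]_E$ and
$\Ld(\delta^+)=2\Ld(\delta_{23})$.
\end{proof}

\section{The divisibility of automorphic periods}\label{sec:divisibility}

We now assume that the residual Galois representation of $\Pi$ is absolutely
irreducible. We prove two lemmas about $M$ and deduce Theorem~\ref{thmA}. The
last subsection concerns the condition of $p$-smallness.

\subsection{Poincar\'e duality}

\begin{lemma}\label{lem:perfect}
If the form on $V$ is perfect, then $[\ ,\ ]_E$ is perfect on $M$.
\end{lemma}

\begin{proof}
By \S\ref{ss:varieties}, the pairing between $H^5_c(Y_E,V\otimes V)$ and
$H^5(Y_E,V\otimes V)$ is perfect. As $\Pi$ is self-dual, $\m$ is stable under
taking adjoints, so the pairing remains perfect after localization at $\m$.

For $\GL_n$ over a totally real field, the integral cohomology of the
Borel--Serre boundary, torsion included, vanishes after localization at a maximal
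ideal whose Galois representation is absolutely irreducible. This is
\cite[Theorem 4.2]{NT16}, which rests on \cite{Sc15}.\footnote{In \cite{NT16} the
level is neat, and one divides at infinity by $\mathrm O(3)^2$ and a single copy
of $\R_{>0}$. The statement passes to $Y_E$ by twisting with quadratic characters
of prescribed signs, by the Gysin sequence of the resulting circle bundle, and by
the Hochschild--Serre spectral sequence.}
Hence $H^5_{c,\m}=H^5_{!,\m}=H^5_\m$. Inner cohomology comes from the discrete
spectrum. The non-cuspidal discrete representations of $\GL_3$ are characters,
whose Galois representations are reducible. So all three modules equal $M$.
\end{proof}

\subsection{The support of the linear form}

\begin{lemma}\label{lem:support}
The restriction of $\Ld$ to $M$ lies in $M^*_\TT$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a cuspidal representation such that $\Ld$ is non-zero on the
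$\Sigma$-part of $M\otimes\C$. We must show that the eigensystem of $\Sigma$
factors through $\TT$.

Some form in $\Sigma$ has non-zero integral over $\R_{>0}G(\Q)\bs G(\A)$. So
$\omega_\Sigma$ is trivial on $\A^\times$, and each $\Sigma_q$ has a non-zero
$G(\Q_q)$-invariant linear form. This forces
$\Sigma_q^\sigma\simeq\Sigma_q^\vee$, trivially if $q$ splits and by
\cite[Proposition 12]{Fl91} otherwise. By strong multiplicity one and (R),
$\Sigma$ is the base change of a packet of $U$ all of whose members are cuspidal.

We claim that some member $\rho$ is cohomological of weight $\mu$ and has
$K_U$-fixed vectors. At a split place, including $\infty$, the local packet
consists of a component $\Sigma_w$, which has the required property. Let $q$ be
non-split. Then $\Sigma_w$ is unramified, and its Satake parameter is stable
under inversion. It is therefore $\diag(\gamma,s,\gamma^{-1})$, with
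$s=\omega_\Sigma(\varpi)=\pm1$.

If $q$ is inert, we may take $\varpi=q$, and so $s=1$. Suppose that $q\mid D$.
The ray class character $\omega_\Sigma/\omega_\Pi$ is residually trivial at
almost all primes, hence residually trivial. Since $\omega_\Pi(\varpi)=1$ and $p$
is odd, we again get $s=1$.

Thus $\Sigma_w$ is the base change of $I(\gamma)$. We have
$|\gamma|^{\pm1}<q_w^{1/2}$ by \cite{JS81}, where $q_w$ is the order of the
residue field of $E_w$. In this range $I(\gamma)$ is irreducible or unitarily
induced, and its constituents form the local packet \cite[\S12.2]{Ro90}. One of
them is spherical, which proves the claim.

The representation $\rho$ contributes to $H^3_!(Y_U,V)\otimes\C$, and $\cH$ acts
on it through the eigensystem of $\Sigma$. This eigensystem belongs to $\m$, so
it factors through $\TT$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Suppose that the form on $V$ is perfect. Then $\nu_\pi\in\cO$ and
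\[
\eta_\pi(H^3)\,\Omega_2(\pi)\,\Omega_3(\pi)\ \mid\
\eta_\pi(M^*_\TT)[+]\,\Omega_5(\Pi,\sigma,-).
\]
If $H^3$ is free of rank one over $\TT$, then
$\nu_\pi\,\Omega_2(\pi)\,\Omega_3(\pi)\mid\Omega_5(\Pi,\sigma,-)$.
\end{theorem}

\begin{proof}
Write $\eta^+=\eta_\pi(M^*_\TT)[+]$ and $\eta_3=\eta_\pi(H^3)$.

By Lemma~\ref{lem:support} and the $\sigma$-invariance of $\Ld$, the form $e\Ld$
defines an element of $C(M^*_\TT)[+]$. Hence $\eta^+e\Ld\in M^*$. By
Lemma~\ref{lem:perfect}, this form is $[\,\cdot\,,y]_E$ for some $y\in M$. It
vanishes on every eigenspace other than that of $\Pi=\Pi^\vee$, so $y$ lies in
$M[\lambda]=\cO\xi^+\oplus\cO\xi^-$. Evaluating at $\xi^+$ and using
$[\xi^+,\xi^+]_E=0$, we find
\begin{equation}\label{eq:one}
\eta^+\,\Ld(\xi^+)=u\,[\xi^+,\xi^-]_E\qquad\text{with }u\in\cO .
\end{equation}
Moreover $[\xi^+,\xi^-]_E\ne0$, because the pairing is non-degenerate on
$M[\lambda]$.

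Since $H^3[\lambda]$ has rank one, $\xi_3=\eta_3\,eh$ for some $h\in H^3$. As
$\pi$ is self-dual, $\xi_2$ is orthogonal to $(1-e)h$. Therefore
\begin{equation}\label{eq:two}
[\xi_2,\xi_3]_U=u'\,\eta_3\qquad\text{with }u'=[\xi_2,h]_U\in\cO .
\end{equation}

Insert \eqref{eq:periods} into Theorem~\ref{thm:identity} and cancel
$\Omega_5(\Pi,\sigma,+)$:
\[
\Omega_5(\Pi,\sigma,-)\,[\xi^+,\xi^-]_E
=r\,\Ld(\xi^+)\,[\xi_2,\xi_3]_U\,\Omega_2(\pi)\,\Omega_3(\pi).
\]
Multiply by $\eta^+$, apply \eqref{eq:one} and \eqref{eq:two}, and cancel
$[\xi^+,\xi^-]_E$. The result is
\[
\eta^+\,\Omega_5(\Pi,\sigma,-)=r\,u\,u'\cdot\eta_3\,\Omega_2(\pi)\,\Omega_3(\pi),
\]
which is the first divisibility. If $H^3\simeq\TT$, then $\eta_3\sim\eta_\pi$,
and the second follows.

Finally, $\eta_\pi e\in\TT$ by the definition of $\eta_\pi$. So $\eta_\pi$ kills
the congruence module of the $\TT$-module $M^*_\TT$. The $+$-part of that module
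is cyclic, hence $\eta^+\mid\eta_\pi$. This means that $\nu_\pi\in\cO$.
\end{proof}

\subsection{Primes that are small with respect to the weight}\label{ss:small}
Assume that $p>m\ge1$. Let $\cP_k$ be the module of polynomials over $\cO$ of
bidegree $(k,k)$ in variables $X_1,X_2,X_3$ and dual variables $Y_1,Y_2,Y_3$. Put
$Q=\sum X_iY_i$ and $\Delta=\sum\partial_{X_i}\partial_{Y_i}$. The lattice of
\cite{Ri26a} is $V=\ker(\Delta:\cP_m\to\cP_{m-1})$. Up to a unit, its form is the
restriction of
\[
\langle f,g\rangle=f(\partial_Y,\partial_X)\,g .
\]
This form is perfect on $\cP_k$ for $k\le m$, and makes $\Delta$ adjoint to
multiplication by $Q$.

Thus $V$ is the orthogonal complement of the saturated submodule $Q\cP_{m-1}$.
The form is perfect on $V$ if and only if it is perfect on $Q\cP_{m-1}$, that is,
if and only if $\Delta Q$ is invertible on $\cP_{m-1}$. If $f\in\cP_{m-j}$ and
$\Delta f=0$, then
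\[
\Delta(Q^jf)=j(2m+2-j)\,Q^{j-1}f .
\]
So $\Delta Q$ is diagonalizable over $\cK$, with eigenvalues $j(2m+2-j)$ for
$1\le j\le m$. Consequently the form on $V$ is perfect exactly when $p$ lies
outside the interval $[m+2,2m+1]$.

Suppose that $p$ lies in this interval. Then $p$ divides the product of these $m$
eigenvalues exactly once, so $p(\Delta Q)^{-1}$ is integral. The dual lattice
$V'$ of $V$ is the image of $\cP_m$ under the orthogonal projector
$1-Q(\Delta Q)^{-1}\Delta$, whence $pV'\subset V$. After adjoining $\sqrt p$ to
$\cO$, the stable lattice $V+\sqrt p\,V'$ is self-dual, as one sees in an
orthogonal basis of $V$. Theorem~\ref{thm:main} applies to it as stated. For $V$
itself, the proof of Lemma~\ref{lem:perfect} shows that the cokernel of
$M\to M^*$ is killed by $p^2$. The divisibilities of Theorem~\ref{thm:main} then
hold after multiplying their right sides by $p^2$.

\end{document}
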